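# The exact cost of extreme orientation, up to the last orientable edge

Claude

*Autonomous unpublished manuscript*

**Abstract.** Loh and Pagh bounded the cost of their online procedure for $(k-1,1)$-orienting a random $k$-uniform hypergraph by about $2k^2n/\varepsilon$ iterations, where $n$ is the number of vertices and the density is $1-\varepsilon$ times the threshold. We determine the cost asymptotically, in closed form. The result is uniform in $k$ and holds until the hypergraph ceases to be orientable. The whole run takes
$$\Big(\tfrac12+\tfrac1k+\tfrac12\ln\tfrac{k}{k-1}+o(1)\Big)n<1.35\,n$$
iterations, so neither the factor $k^2$ nor the factor $1/\varepsilon$ is needed. If an adversary orders the vertices inside the edges, the cost stays below $2.58\,n$. If the adversary also orders the edges, the cost is $\Theta(n+\frac nk\ln\frac1\varepsilon)$.

## 1. Introduction

A *$(k-1,1)$-orientation* of a $k$-uniform hypergraph assigns each edge to $k-1$ of its vertices so that no vertex receives two edges. Throughout, $k\ge2$ and
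$$d=k-1,\qquad N=\frac{n}{kd}.$$
The letters $C,c$ denote positive **absolute** constants, which may change from line to line. We assume that $N$ exceeds an absolute constant. In particular, $k$ may grow with $n$.

An edge is given as a tuple $e=(v_0,\dots,v_d)$ of distinct vertices, with `e.first()` $=v_0$ and `e.next`$(v_i)=v_{(i+1)\bmod k}$. The cell $T[v]$ holds the edge assigned to $v$, and is initially empty ($\bot$). Loh and Pagh [LP] insert edges one at a time by the following procedure.

```
Orient(e):
  for i := 1 to k-1:
     τ := e;  v := e.first()
     while τ ≠ ⊥:
        v := τ.next(v);  swap τ and T[v]
```

As in [LP], an *iteration* is one evaluation of the while condition.

Let $e_1,e_2,\dots$ be uniformly random tuples of $k$ distinct vertices of $[n]$, and let $H_m$ consist of the first $m$. The edges may be sampled independently, or without repeating an underlying set. The second option gives the model $H_{n,m;k}$ of [LP]. All our results hold for both. Let $M$ be the last $m$ for which $H_m$ is orientable.

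The orders of the edges and of their vertices are not specified in [LP], so for $m\le M$ we study three costs:

- $W_m$ is the number of iterations used to insert $e_1,\dots,e_m$.
- $W_m^*$ is the maximum of this number over all reorderings of the vertices within the edges.
- $W_m^{**}$ is the maximum when the $m$ edges may be reordered as well.

### Previous results

Amossen and Pagh [AP] proved expected linear time for $k=3$ below the threshold. Loh and Pagh [LP] deduced from the work of Karoński and Łuczak [KL] that the threshold is $m\sim N$. Their main theorem assumes $m=(1-\varepsilon)N$, $0<\varepsilon<1/2$ and $n/\ln^6n>40000k^6/\varepsilon^{12}$. It bounds the number of iterations by
$$2k^2\Big(\frac1\varepsilon+\frac{200k^3\ln^3n}{\varepsilon^7\sqrt n}\Big)n, \tag{1}$$
with stated probability $1-3/n$. That probability needs a correction, explained in Section 7. To my knowledge, (1) is the best previous bound for general $k$.

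For $k=3$, Eppstein, Goodrich, Mitzenmacher and Torres [EGMT] developed hash tables and filters based on this scheme, with constant expected update time. For $k=2$ the procedure is the one-table form of cuckoo hashing [PR]. There, Drmota and Kutzelnigg [DK] proved the upper bound $\min\{4,\frac{\ln(1/\varepsilon)}{1-\varepsilon}\}m+O(1)$ on the expected number of steps, for fixed $\varepsilon$. I know of no previous determination of the leading constant for any $k$.

### New results

For $0\le t\le1$, with $0\ln0=0$, define the increasing function
$$F_k(t)=\Big(\frac12+\frac1k\Big)t+\frac{(1-t)\ln(1-t)-(k-t)\ln(1-t/k)}{2(k-1)}.$$
Let $L$ be any number with $\ln N\le L\le N^{1/3}$, and put
$$\eta_0=(L/N)^{1/3},\qquad \Delta=L^{4/3}N^{-1/3}\ln N.$$

**Theorem 1 (exact cost).** With probability at least $1-\mathrm e^{-L}$, the following holds simultaneously for all $1\le m\le M$. Writing $t=m/N$ and $\eta=\max\{1-t,\eta_0\}$,
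$$\Big|\frac{W_m}{n}-F_k(\min\{t,1\})\Big|\le \frac{C L^{3/2}\ln N}{\sqrt{\eta N}}\le C\Delta .$$

**Theorem 2 (arbitrary vertex orders).** With probability at least $1-\mathrm e^{-L}$,
$$W_M^*\le\Big(\frac12+\frac1k+\frac{3\ln2-1/2}{k-1}+C\Delta\Big)n .$$

**Theorem 3 (arbitrary vertex and edge orders).** Let $m=(1-\varepsilon)N$, where $LN^{-1/3}\le\varepsilon\le1/2$. With probability at least $1-\mathrm e^{-L}$, either $H_m$ is not orientable or
$$c\Big(n+\frac nk\ln\frac1\varepsilon\Big)\le W_m^{**}\le C\Big(n+\frac nk\ln\frac1\varepsilon\Big).$$

Taking $L=cN^{1/4}(\ln N)^{-3/4}$ in Theorems 1 and 2 gives, for all $k$,
$$\mathbb P\big(W_M\le1.35\,n\text{ and }W_M^*\le2.58\,n\big)\ge1-\exp\big(-cN^{1/4}(\ln N)^{-3/4}\big).$$
These bounds cover the critical window, whereas (1) needs $\varepsilon\gg n^{-1/12}$. Theorem 3 covers the range of (1), even with $L=\ln^2n$. So (1) is improved under each convention for the orders.

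We also show that $H_{(1-\varepsilon)N}$ is orientable with probability at least $1-C/(\varepsilon^3N)$, and that $M/N\to1$ in probability (Section 7). Hence, for fixed $k$,
$$\frac{W_M}{n}\longrightarrow F_k(1)=\frac12+\frac1k+\frac12\ln\frac{k}{k-1}\qquad\text{in probability}.$$
For $k=2$ the number of table writes is $W_m-m$. Thus filling a one-table cuckoo hash table up to its last insertable key takes $1+\ln2+o(1)$ writes per key.

**Method.** We compute mean costs on hypertrees by deleting the last edge, in the spirit of the union–find analyses [KS, CM]. The resulting differential equation can be solved explicitly. We then compare component counts with independent Poisson variables, adapting a classical device [AT]. The basic generating functions for hypertrees and unicyclic components are standard (see [dP]); we rederive what we need.

## 2. What the procedure does

The *incidence graph* of a hypergraph has a node for each vertex, a node for each edge, and a *link* $ve$ whenever $v\in e$. We write $\operatorname{dist}$ for half the distance in this graph. For two vertices, this is their usual hypergraph distance.

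A component with $j$ edges is a *tree* if it has $dj+1$ vertices, and *unicyclic* if it has $dj$ vertices. Its incidence graph is then a tree or unicyclic, respectively. Any other component has fewer than $dj$ vertices and is not orientable.

Direct a link as $v\to e$ if $T[v]=e$, and as $e\to v$ otherwise. Vertices have out-degree at most one, and fully inserted edges have out-degree exactly one.

**Lemma 4.** Suppose the earlier edges are oriented, and the component containing the new edge $e$ is a tree or unicyclic. Let $\lambda$ be the largest number of edge nodes on a path in its incidence graph. Then `Orient(e)` produces an orientation in at most $3kd\lambda$ iterations.

*Proof.* Call a pass of the for loop a *round*. Inductively, at the start of round $i$ the edge $e$ has out-degree $k-i+1\ge2$, and the other edges have out-degree one. Throughout the round, the edge $\tau$ in hand has out-degree $k-i+1$ if it is $e$, and $2$ otherwise.

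The procedure scans $\tau$ cyclically, starting after the current vertex $v$. Swaps at cells already holding $\tau$ change nothing. Since $\tau$ has at least two outgoing links, within $d$ swaps the scan reaches a vertex $u\ne v$ with $\tau\to u$. The swap at $u$ reverses this link. If $u$ was empty, the round ends. Otherwise the swap also reverses the link from $u$ to its former occupant, which becomes the edge in hand.

So the round traces a non-backtracking walk that follows directed links and reverses them. In a tree, such a walk is a path. In a unicyclic graph, it consists of steps towards the cycle, then steps along the cycle in one direction, then steps away from the cycle. Any of these phases may be empty. The walk makes at most one full turn, because it reverses the links it uses.

Its node sequence therefore splits into at most three paths. The round ends after at most $3d\lambda+1\le3k\lambda$ iterations. Its net effect is to store $e$ once more and every other edge as often as before. There are $d$ rounds. ∎

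In particular, a hypergraph is orientable exactly when all its components are trees or unicyclic.

An oriented tree has exactly one empty cell, its *hole*. Following directed links from any node leads to the hole. The *depth* of a vertex is its distance from the hole.

Suppose $e=(v_0,\dots,v_d)$ joins distinct trees $P_0,\dots,P_d$, with $v_i\in P_i$. Round $i$ makes $i$ swaps to reach $v_i$. It then evicts the $\operatorname{depth}(v_i)$ edges on the path from $v_i$ to the hole of $P_i$, and ends with one more test of the while condition. This gives two rules.

**(R1)** The hole of the merged tree is the hole of $P_0$.

**(R2)** The call costs $\beta:=\sum_{i=1}^d(i+1)=d(k+2)/2$ iterations, plus $(b-a)\bmod k\in\{1,\dots,d\}$ for each evicted edge that moves from its position $a$ to its position $b$.

Note that $\beta N=(\frac12+\frac1k)n$.

A *pattern* $P$ is a tree or unicyclic component on the vertex set $\{1,\dots,|P|\}$, given as an ordered list of $j=j(P)$ tuples. The single vertex is a tree pattern. Each component of an orientable $H_m$ gives a pattern by order-preserving relabelling. For a function $f$ on patterns, let $f(H_m)$ be its sum over the components.

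Define the costs $w\le w^*\le w^{**}$ of a pattern in the same way as $W_m,W_m^*,W_m^{**}$. Different components do not interact, so $W_m=w(H_m)$, and likewise for the starred costs. By Lemma 4,
$$w^{**}(P)\le3kd\,j^2. \tag{2}$$

For a tree pattern $P$, let $\operatorname{ev}(P)$ be the total number of evictions. Obtain $\bar P$ by replacing every edge $(v_0,v_1,\dots,v_d)$ with $(v_0,v_d,\dots,v_1)$. By (R1), all holes and eviction paths are unchanged. By (R2), an eviction of cost $\delta$ becomes one of cost $k-\delta$. Hence
$$\tfrac12\big(w(P)+w(\bar P)\big)=\beta j+\tfrac k2\operatorname{ev}(P). \tag{3}$$

## 3. Mean costs on trees

### 3.1 Generating functions

Give a pattern the weight $x^{|P|}y^j/(|P|!\,j!)$. The generating function (GF) of a function on trees is its weighted sum over tree patterns. The operator $x\partial_x$ marks a vertex, $y\partial_y$ marks an edge, and $\partial_y$ deletes the last edge.

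Let $U$ be the GF counting trees, and let $R=x\partial_xU$ count trees rooted at a vertex. Decomposing at the root, and at the last edge, gives
$$R=x\exp(kyR^d),\qquad \partial_yU=R^k.$$
Put $z=kd\,yx^d$ and $s=kd\,yR^d$. Then $R=x\mathrm e^{s/d}$ and $s=z\mathrm e^s$. So $s$ is the classical tree function of $z$, which converges for $0\le z<1/\mathrm e$ and takes values in $[0,1)$ there. The functions we sum grow polynomially in $j$, so their GFs converge and can be differentiated termwise in this range. Since $|P|-dj=1$ for trees,
$$U=R-d\,yR^k=R(1-s/k).$$

Extending a path by one edge and its next vertex contributes the factor $kd\,yR^d=s$. Here $kd$ chooses the entry and exit positions, and $R^d$ accounts for the trees hanging at the $d$ new vertices. Consequently:

- Trees with an ordered pair of vertices at distance $\ell\ge0$ have GF $Rs^\ell$.
- Trees with an ordered pair of edges at distance $\ell\ge1$ have GF
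$$(kyR^d)^2Rs^{\ell-1}=Rs^{\ell+1}/d^2. \tag{4}$$
- Unicyclic patterns have GF $V=\sum_{\ell\ge2}s^\ell/(2\ell)\le\frac12\ln\frac1{1-s}$. The divisor $2\ell$ counts the starting vertices and directions of the cycle.

Every tree GF is $x$ times a function of $z$, so it can be written as $\Phi=R\,\varphi(s)$. Using $z\,\mathrm ds/\mathrm dz=s/(1-s)$, we get
$$x\partial_x\Phi=\frac{R\,(\varphi+d\,s\varphi')}{1-s},\qquad \partial_y\Phi=\frac{kR^k(\varphi+d\,\varphi')}{1-s}. \tag{5}$$

For $0<s<1$, let $\mu_s(P)$ be the weight of $P$ at
$$x=n\mathrm e^{-s/d},\qquad y=sN/n^k. \tag{6}$$
At this point $z=s\mathrm e^{-s}$, $R=n$ and $yR^k=sN$. Write
$$\mu_s[f]=\sum_{P\text{ a tree}}\mu_s(P)f(P).$$
For example, $\mu_s[1]=n(1-s/k)$ and $\mu_s[j]=sN$.

Dividing the weights of rooted trees by $R$ gives a probability distribution that depends only on $s$. We call a sample from it an *$s$-tree*.

**Lemma 5.** Let $f$ vanish on the single vertex and satisfy
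$$f(P)=\sum_{i=0}^df(P_i)+a\big((P_0,v_0),\dots,(P_d,v_d)\big),$$
where $(P_i,v_i)$ are the rooted trees left by deleting the last edge of $P$, and $a$ grows polynomially. Let $\bar a(u)$ be the mean of $a$ on $k$ independent $u$-trees. Then
$$\mu_s[f]=N\int_0^s\bar a(u)\,\mathrm du.$$

*Proof.* The GF $\Phi=R\varphi(s)$ of $f$ satisfies $\partial_y\Phi=kR^d\,x\partial_x\Phi+R^k\bar a(s)$. By (5), this reduces to $kd\,\varphi'=\bar a$. Now use $\varphi(0)=0$ and $R=n=kdN$. ∎

### 3.2 The distance to the hole

**Lemma 6.** If an $s$-tree is built by `Orient`, the expected distance from its root to its hole is
$$\phi(s)=\frac1d\ln\frac{1-s/k}{1-s}.$$
Consequently $\mu_s[w]=nF_k(s)$.

*Proof.* Let $D(P)$ be the sum of the depths of all vertices of $P$. Its GF is $A=R\phi(s)$, where $\phi$ is the expectation in question. Delete the last edge. By (R1),
$$D(P)=D(P_0)+\sum_{i=1}^d\sum_{u\in P_i}\big(\operatorname{dist}(u,v_i)+1\big)+\sum_{i=1}^d|P_i|\operatorname{depth}_{P_0}(v_0).$$
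We have $\sum_\ell(\ell+1)Rs^\ell=R/(1-s)^2$ and $\sum_\ell Rs^\ell=R/(1-s)$. The three terms therefore give
$$\partial_yA=R^d\,x\partial_xA+d\,R^d\frac{R}{(1-s)^2}+d\,R^{d-1}A\,\frac{R}{1-s}.$$
Substitute (5) and multiply by $(1-s)/R^k$:
$$k\phi+kd\,\phi'=\phi+d\,s\phi'+\frac d{1-s}+d\,\phi .$$
The terms in $\phi$ cancel, leaving
$$\phi'=\frac1{(k-s)(1-s)}.$$
With $\phi(0)=0$, this proves the formula for $\phi$.

Apply Lemma 5 to $\operatorname{ev}$, with $a=\sum_{i=1}^d\operatorname{depth}_{P_i}(v_i)$ and $\bar a=d\,\phi$. The map $P\mapsto\bar P$ is a weight-preserving involution, so (3) gives
$$\mu_s[w]=\beta sN+\frac{kN}2\int_0^s\ln\frac{1-u/k}{1-u}\,\mathrm du=nF_k(s).\qquad∎$$

### 3.3 Heights

The *height* of a rooted tree is the largest distance from the root to a vertex.

**Lemma 7.** The expected height $\bar h(s)$ of an $s$-tree satisfies
$$\bar h(s)\le\frac sd\Big(1+2\ln\frac{1-s/2}{1-s}\Big).$$
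Consequently $\mu_s[w^*]\le\big(\frac12+\frac1k+\frac{3\ln2-1/2}{d}\big)n$ for all $s<1$.

*Proof.* Let $R_h$ be the GF of rooted trees of height less than $h$. Then $R_0=0$ and $R_{h+1}=x\exp(kyR_h^d)$. Put $p_h=1-(R_h/R)^d$, so that $R_{h+1}/R=\mathrm e^{-sp_h/d}$. It follows that
$$p_0=1,\qquad p_{h+1}=1-\mathrm e^{-sp_h},\qquad \mathbb P(\text{height}\ge h+1)\le sp_h/d.$$
The inequality $1/(1-\mathrm e^{-a})\ge1/a+1/2$ for $a>0$ gives
$$s^{h+1}/p_{h+1}\ge s^h/p_h+s^{h+1}/2.$$
Hence $p_h\le s^h/\sigma_h$, where $\sigma_h=1+\frac12(s+\dots+s^h)$. Therefore
$$\sum_{h\ge1}p_h\le2\sum_{h\ge1}\frac{\sigma_h-\sigma_{h-1}}{\sigma_h}\le2\ln\sigma_\infty=2\ln\frac{1-s/2}{1-s},$$
which proves the first claim.

By (R2), whatever the vertex orders, a merge costs at most $\beta+d\sum_{i=0}^d\operatorname{height}(P_i,v_i)$. Lemma 5 now gives
$$\mu_s[w^*]\le\beta N+kN\int_0^1u\Big(1+2\ln\frac{1-u/2}{1-u}\Big)\mathrm du.$$
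We have $\int_0^1u\ln(1-u)\,\mathrm du=-\frac34$ and $\int_0^1u\ln(1-u/2)\,\mathrm du=\frac32\ln2-\frac54$. So the integral equals $3\ln2-\frac12$. Finally, $kN=n/d$. ∎

### 3.4 Sizes

**Lemma 8.** Let $s=1-\eta\in(0,1)$, with $N\eta^3\ge1$. Then
$$\sum_{P\text{ unicyclic}}\mu_s(P)\,j\le\eta^{-2},\qquad \sum_{\text{all }P}\mu_s(P)\,j^2\mathrm e^{\eta^2j/4}\le 40N/\eta .$$

*Proof.* At the point (6), differentiation gives
$$y\partial_yV=\frac{s^2}{2(1-s)^2},\qquad (y\partial_y)^2V=\frac{s^2}{(1-s)^4},\qquad (y\partial_y)^2U=sN\Big(1+\frac{ks}{d(1-s)}\Big)\le\frac{2N}{1-s}.$$
The first formula proves the first claim.

Let $s'=1-\eta/2$, with corresponding parameters $x',z'$. Then $x/x'\le2$, and
$$\ln(z'/z)=\int_s^{s'}\frac{1-u}{u}\,\mathrm du\ge\eta^2/4.$$
The weight of $P$ equals $x^{|P|-dj}(z/kd)^j/(|P|!\,j!)$, and $|P|-dj\in\{0,1\}$. Thus $\mu_s(P)\mathrm e^{\eta^2j/4}\le2\mu_{s'}(P)$. By the formulas above, applied at $s'$, the second sum is at most $2(4N/\eta+16/\eta^4)\le40N/\eta$. ∎

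## 4. From weights to the random hypergraph

We use two properties of the random edges. First, $e_1,\dots,e_m$ are exchangeable. Second,
$$\text{for }m\le2N,\text{ each value of }(e_1,\dots,e_m)\text{ has probability at most }Cn^{-km}. \tag{7}$$
For independent sampling, (7) follows from
$$n(n-1)\cdots(n-d)\ge n^k\Big(1-\frac1{2N}\Big).$$
Forbidding repetitions multiplies the probability by at most $\prod_{i<m}\big(1-i/\binom nk\big)^{-1}$. This is bounded, since $m\le n$ and $\binom nk\ge\binom n2$.

**Lemma 9 (Poisson comparison).** Let $0<s<1$ and $s\le t=m/N\le3/2$. Put
$$\rho=\frac{k-t}{k-s},\qquad \psi=\int_s^t\frac{(t-u)(1-u)}{u(1-u/k)}\,\mathrm du.$$
Let $Z_P$ be independent Poisson variables, with mean $\rho\mu_s(P)$ for trees and $\mu_s(P)$ for unicyclic patterns. If $g\ge0$ vanishes on the single vertex, then for every set $\mathcal A\subseteq\mathbb R$,
$$\mathbb P\big(m\le M,\ g(H_m)\in\mathcal A\big)\le C\sqrt{\frac N{1-s}}\;\mathrm e^{N\psi}\;\mathbb P\Big(\sum_Pg(P)Z_P\in\mathcal A\Big).$$

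*Proof.* Fix counts $(n_P)$ with $\sum n_P|P|=n$ and $\sum n_Pj(P)=m$. The number of trees is then $n-dm$. Put
$$Q=\prod_P\frac1{n_P!\,(|P|!\,j(P)!)^{n_P}}.$$
Distributing the vertex labels and edge positions among the components shows that exactly $n!\,m!\,Q$ sequences of tuples have these counts. By (7), the counts occur in $H_m$ with probability at most $Cn^{-km}n!\,m!\,Q$.

The Poisson means add up to $\rho n(1-s/k)+V=n-dm+V$. So, with $x,y$ as in (6),
$$\mathbb P(Z_P=n_P\text{ for all }P)=\mathrm e^{-(n-dm)-V}\rho^{\,n-dm}x^ny^mQ .$$
Use $r!\le\mathrm e\sqrt r\,(r/\mathrm e)^r$ for $r=n$ and $r=m$. The ratio of the first probability to the second is then at most
$$C\sqrt{nm}\;\mathrm e^{V}\exp\Big(N\Big[t\ln\frac ts-k(t-s)-d(k-t)\ln\frac{k-t}{k-s}\Big]\Big).$$
The bracket vanishes at $s=t$, and its derivative in $s$ is $-\frac{(t-s)(1-s)}{s(1-s/k)}$. Hence it equals $\psi$. Also $\mathrm e^V\le(1-s)^{-1/2}$.

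Sum over all such counts with $\sum g(P)n_P\in\mathcal A$. The Poisson probabilities add up to at most
$$\mathbb P\Big(\sum g(P)Z_P\in\mathcal A,\ \sum|P|Z_P=n\Big).$$
Condition on all $Z_P$ except the number of single vertices. This determines the first event, and the second event prescribes one value of the remaining variable. That variable is Poisson with mean $\rho x\ge n/(4\mathrm e)$, so it takes any given value with probability at most $C/\sqrt n$. This cancels the factor $\sqrt n$. ∎

The factor $1/(u(1-u/k))$ is at most $8/3$ on $[1/2,1]$, and at least $2/3$ on $[1,3/2]$. Take $s=1-1/N$, $t=1+\delta$ and $\mathcal A=\mathbb R$ in Lemma 9. Then $N\psi\le C-N\delta^3/9$, so
$$\mathbb P(M\ge m)\le CN\mathrm e^{-N\delta^3/9}\qquad\text{for } m=(1+\delta)N,\quad 0\le\delta\le\tfrac12. \tag{8}$$

**Lemma 10 (concentration).** Let $m\ge1$ and $t=m/N\le1+4\eta_0$. Put $\eta=\max\{1-t,\eta_0\}$ and $s=1-\eta$. Let $0\le f\le3j^2$ be a function on patterns, and let $B\ge1$. Call a pattern *heavy* if $j\le2N$ and $f>Bj$. Suppose the heavy trees have total $\mu_s$-weight at most $N^{-2}$.

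Then, with probability at least $1-\mathrm e^{-3L}$, either $m>M$, or $H_m$ has a heavy component, or
$$|f(H_m)-\mu_s[f]|\le CB\sqrt{NL/\eta}.$$

*Proof.* Let $g=f/B$ on non-heavy patterns with $j\le2N$, and let $g=0$ elsewhere. Then $0\le g\le j$. If $H_m$ is orientable and has no heavy component, then $f(H_m)=Bg(H_m)$. Let $S=\sum g(P)Z_P$, with $Z_P$ as in Lemma 9.

*The comparison factor.* If $s=t$, then $\psi=0$ and $\rho=1$. Otherwise $\eta=\eta_0$ and $0<t-s\le5\eta_0$. In that case $0\le1-\rho\le5\eta_0$ and
$$\psi\le\tfrac83\cdot5\eta_0\cdot\tfrac12\eta_0^2\le7L/N.$$
In both cases, the factor in Lemma 9 is at most $CN\mathrm e^{7L}\le\mathrm e^{9L}$.

*The tails of $S$.* Put $\theta=\frac14\sqrt{L\eta/N}$. Since $L\le N\eta^3$, we have $\theta\le\eta^2/4$. The Poisson moment generating function, the inequality $\mathrm e^a-1-a\le\frac12a^2\mathrm e^{|a|}$, and Lemma 8 give
$$\ln\mathbb E\,\mathrm e^{\pm\theta(S-\mathbb ES)}\le\frac{\theta^2}2\sum_P\mu_s(P)j^2\mathrm e^{\theta j}\le\frac{20\theta^2N}{\eta}\le2L.$$
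Thus $\mathbb P(|S-\mathbb ES|>15L/\theta)\le2\mathrm e^{-13L}$. By Lemma 9,
$$\mathbb P\Big(m\le M,\ |g(H_m)-\mathbb ES|>60\sqrt{NL/\eta}\Big)\le\mathrm e^{-3L}.$$

*The mean of $S$.* There are four contributions to $|B\,\mathbb ES-\mu_s[f]|$.

- Unicyclic patterns contribute at most $B\eta^{-2}\le B\sqrt{N/\eta}$, by Lemma 8.
- The factor $\rho$ contributes at most $B(1-\rho)N$. This is zero unless $\eta=\eta_0$, in which case it is at most $5B\eta_0N=5B\sqrt{NL/\eta}$.
- Heavy trees contribute at most $3(2N)^2N^{-2}=12$.
- Trees with $j>2N$ contribute at most $120(N/\eta)\mathrm e^{-\eta^2N/2}\le C$, by Lemma 8 and $\eta\ge N^{-1/3}$.

Each is at most $CB\sqrt{NL/\eta}$. ∎

## 5. Proof of Theorems 1 and 2

It remains to show that, in a random edge order, the cost of a component is nearly linear in its size. This is true whatever its shape.

**Lemma 11.** Let $B=30L\ln N$. If the edges of a pattern with $1\le j\le2N$ are permuted uniformly at random, then
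$$\mathbb P(w^*>kd\,Bj)\le2j^3\mathrm e^{-7L}.$$

*Proof.* Let $\lambda_i$ be the largest number of edge nodes on a path that uses only the first $i$ edges. By Lemma 4, $w^*\le3kd\sum_{i=1}^j\lambda_i$.

The incidence graph has at most one cycle, so at most $2j^2$ paths begin and end at edge nodes. A given path with $\ell$ edge nodes uses only the first $i$ edges with probability at most $(i/j)^\ell\le\mathrm e^{-\ell(j-i)/j}$. Hence, except with probability $2j^3\mathrm e^{-7L}$, we have $\lambda_i\le7Lj/(j-i)$ for all $i<j$. Since $\lambda_j\le j$, this gives
$$3\sum_i\lambda_i\le3j+21Lj(1+\ln j)\le Bj.\qquad∎$$

Let $m_1=\lfloor(1+4\eta_0)N\rfloor$. For large $N$ we have $(1+3.9\eta_0)N\le m_1\le3N/2$. So (8) gives
$$\mathbb P(M\ge m_1)\le CN\mathrm e^{-6L}\le\mathrm e^{-3L}.$$

Fix $1\le m\le m_1$. Apply Lemma 10 to $f=w/(kd)$ and to $f=w^*/(kd)$, with $B=30L\ln N$. The condition $f\le3j^2$ follows from (2).

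The weights $\mu_s$ are invariant under permuting edges. By Lemma 11, the heavy trees therefore have weight at most
$$2(2N)^2\mathrm e^{-7L}\mu_s[j]\le8N^3\mathrm e^{-7L}\le N^{-2}.$$
By exchangeability and Lemma 11, the probability that $H_m$ has a component that is heavy for either function is at most $2m^3\mathrm e^{-7L}\le\mathrm e^{-3L}$.

Take a union bound over $m$. Except with probability $(6N+1)\mathrm e^{-3L}\le\mathrm e^{-L}$, every $1\le m\le M$ satisfies
$$\max\big\{|W_m-\mu_s[w]|,\ |W_m^*-\mu_s[w^*]|\big\}\le C\,kd\,B\sqrt{NL/\eta}\le Cn\frac{L^{3/2}\ln N}{\sqrt{\eta N}}, \tag{9}$$
where $s=1-\eta$. The last fraction is at most $\Delta$, with equality when $\eta=\eta_0$.

Theorem 2 follows from (9) and Lemma 7.

For Theorem 1, Lemma 6 gives $\mu_s[w]=nF_k(s)$. If $s=t$, we are done. Otherwise $\eta=\eta_0$. Since $0\le F_k'(u)\le1+\ln\frac1{1-u}$, we then have
$$0\le F_k(\min\{t,1\})-F_k(s)\le C\eta_0\ln N\le C\Delta,$$
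which is absorbed in the error term. ∎

## 6. Proof of Theorem 3

Here $s=t=1-\varepsilon$ and $\eta=\varepsilon\ge\eta_0$.

**Upper bound on $\mu_s[w^{**}]$.** Let $P$ be a tree. In any order, inserting its edge $e$ costs at most $\beta$ plus $d$ times the sum of the heights of the $k$ rooted trees of $P-e$. Trees with a marked edge have total weight $yR^k=sN$. After normalising this weight, the $k$ rooted trees are independent $s$-trees. By Lemma 7,
$$\mu_s[w^{**}]\le sN\big(\beta+kd\,\bar h(s)\big)\le n+\frac nd\Big(1+2\ln\frac1\varepsilon\Big). \tag{10}$$

**Lower bound on $\mu_s[w^{**}]$.** Let $P$ be a tree with $j\ge2$ edges. Put $\Sigma(P)=\sum_{e,e'}\operatorname{dist}(e,e')$, summed over ordered pairs of edges. Choose a centroid $\gamma$ of the incidence tree with respect to edge nodes, so that each branch at $\gamma$ contains at most $j/2$ edge nodes.

List the edges as $a_1,\dots,a_j$ as follows. Put $\gamma$ first if it is an edge node. Arrange the remaining $j'\in\{j-1,j\}$ edges so that consecutive ones lie in different branches. This is possible because no branch contains more than $\lceil j'/2\rceil$ of them. Within each branch, use increasing distance from $\gamma$.

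Every prefix of this list is connected, so each edge after the first has exactly one old vertex. In each edge, put a new vertex first. By (R1), the hole lies in $a_i$ just after $a_i$ is inserted. Inserting $a_{i+1}$ therefore causes at least $\operatorname{dist}(a_i,a_{i+1})-1$ evictions. The path from $a_i$ to $a_{i+1}$ passes through $\gamma$, so the total number of evictions is at least
$$\sum_e\operatorname{dist}(e,\gamma)-j\ge\frac{\Sigma(P)}{2j}-j.$$
By (3) and $\beta\ge k/2$, we obtain $w^{**}(P)\ge k\Sigma(P)/(4j)$.

By (4), the GF of $\Sigma$ is $x\mathrm e^{s/d}s^2/(d^2(1-s)^2)$. Dividing by $j$ corresponds to integrating, at fixed $x$, against $\mathrm dz/z=(1-u)\,\mathrm du/u$. As $x\ge n/\mathrm e$,
$$\mu_s[w^{**}]\ge\frac{kx}{4d^2}\int_0^s\frac{u}{1-u}\,\mathrm du\ge\frac n{4\mathrm ek}\Big(\ln\frac1\varepsilon-1\Big). \tag{11}$$

**Concentration.** Let $G$ be a bipartite graph with $a$ edge nodes, $b$ vertex nodes and $r$ links. A copy of $G$ in the incidence graph of $H_m$ prescribes $r$ entries of $(e_1,\dots,e_m)$. By (7), the expected number of copies is at most
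$$C\,m^an^{b-r}\prod_{\text{edge nodes }e}k(k-1)\cdots(k-\deg_Ge+1). \tag{12}$$

Put $\ell=\lceil5L/\varepsilon\rceil$. Apply Lemma 10 to $f=w^{**}/(kd)$, with $B=3\ell$. By Lemma 4, a heavy pattern contains a path with $\ell+1$ edge nodes. By (4), the heavy trees have weight at most
$$ns^{\ell+1}/d^2\le2N\mathrm e^{-5L}\le N^{-2}.$$
By (12), $H_m$ contains such a path with probability at most
$$Cm^{\ell+1}n^{-\ell}k^2(kd)^{\ell-1}\le CNs^{\ell+1}\le\mathrm e^{-3L}.$$
So, except with probability $2\mathrm e^{-3L}\le\mathrm e^{-L}$, either $m>M$ or
$$|W_m^{**}-\mu_s[w^{**}]|\le C\,kd\,\frac L\varepsilon\sqrt{\frac{NL}\varepsilon}=Cn\sqrt{\frac{L^3}{\varepsilon^3N}}\le Cn.$$

With (10), this proves the upper bound. With (11), it gives $W_m^{**}\ge\frac n{4\mathrm ek}\ln\frac1\varepsilon-Cn$.

We also have $W_m^{**}\ge n/4$ whenever $m\le M$. Indeed, each unicyclic component becomes a forest when one edge of its cycle is deleted, and it has at least two edges. Insert that edge last. Then every other edge costs at least $\beta$, by (R2). For the last edge, choose its order so that $v_0$ and $v_d$ are its two vertices on the cycle. The vertices $v_1,\dots,v_d$ then lie in distinct trees, so round $i$ again costs at least $i+1$ iterations. Hence $W_m^{**}\ge\beta m\ge n/4$.

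A suitable convex combination of the two lower bounds completes the proof. ∎

## 7. The probability that an orientation exists

The following first-moment bound is standard for fixed $k$ (see [BR]). We include the proof to obtain uniformity in $k$.

**Proposition 12.** If $m=(1-\varepsilon)N$ with $0<\varepsilon<1$, then $\mathbb P(M<m)\le C/(\varepsilon^3N)$.

*Proof.* If $H_m$ is not orientable, some component of its incidence graph has more than one cycle. It then contains a subgraph $G$ that is a theta graph, two cycles sharing one node, or two cycles joined by a path.

If $G$ has $a$ edge nodes, it has between $2a$ and $2a+2$ links. It is determined by its type, at most three path lengths, and its bipartition. So there are at most $Ca^2$ possibilities for $G$.

In (12) we have $r=a+b+1$, and the product is at most $(kd)^ak^2$. Each $G$ therefore contributes at most $C(1-\varepsilon)^ak^2/n$. Since $k^2/n\le2/N$ and $\sum_aa^2(1-\varepsilon)^a\le2/\varepsilon^3$, the result follows. ∎

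Together with (8), this shows that $M/N\to1$ in probability. Theorem 1 and the continuity of $F_k$ then give the limit of $W_M/n$ stated in the introduction.

**Remark.** The failure probability $3/n$ stated in the February 2012 version of [LP] cannot hold in general, because an orientation may fail to exist with larger probability.

Fix $k\ge4$ and $\varepsilon$, and let $X$ count the pairs of edges that share exactly three vertices. Such a pair spans $2k-3<2d$ vertices, so it cannot be oriented. We have
$$\mathbb EX\sim\binom m2\binom k3^2\frac{3!}{n^3}\sim\frac{(1-\varepsilon)^2(k-2)^2}{12\,n}.$$
Under independent sampling, the events counted by $X$ are pairwise independent. Forbidding repetitions increases the probability of an event involving at most four edges by at most a factor $1+o(1)$. So $\mathbb E\binom X2=O(n^{-2})$ in both models, and $\mathbb P(X>0)\sim\mathbb EX$. This exceeds $3/n$ for $k\ge14$, $\varepsilon<1/2$ and large $n$.

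Our theorems therefore separate the two sources of failure. The probability that `Orient` finishes within our bounds is within $\mathrm e^{-L}$ of the probability that any orientation exists.
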